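\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\bp}[1]{\underline{#1}}
\newcommand{\gd}[1]{\texttt{#1}}

\begin{document}

\title{\textbf{Tight bounds on the tile complexity of uniquely self-assembling a rectangle non-cooperatively in 3D, and the effect of dropping uniqueness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many tile types are needed to uniquely self-assemble a thin $k\times N$ rectangle at temperature 1 when tiles may occupy two layers (just-barely 3D). Furcy, Summers and Withers proved a lower bound of $\Omega(N^{1/k})$. We prove an upper bound of $O\left(N^{1/k}+\frac{\log N}{\log\log N}\right)$ for all $3\le k\le N$, with a constant that does not depend on $k$. This is tight for every thin rectangle and, for almost all $N$, at every height. We then consider systems that must produce one shape but may have many terminal assemblies. For these we prove a lower bound of $\Omega(N^{1/k}/k)$, which doubles the known exponent and is tight for each fixed $k\ge3$. Finally, we show that a loss in $k$ is unavoidable: for some $\varepsilon>0$, infinitely many thin rectangles self-assemble from $O(N^{1/k}/k^{\varepsilon})$ tile types, with $k$ tending to infinity. Thus nondeterminism beats every directed system on these rectangles.
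\end{abstract}

\section{Introduction}

A basic way to measure a model of self-assembly is to ask how small a program for a simple shape can be. In Winfree's abstract Tile Assembly Model (aTAM) \cite{Winf}, the program is a set of tile types, whose copies attach one at a time to a growing seed. At temperature 1, one matching glue suffices for an attachment, so a tile cannot be made to wait for two neighbors. The \emph{tile complexity} $K^1_{SA}(X)$ of a shape $X$ is the least number of tile types in a temperature-1 system all of whose terminal assemblies have shape $X$. The \emph{directed tile complexity} $K^1_{USA}(X)$ also requires the terminal assembly to be unique.

Cook, Fu and Schweller \cite{CFS} showed that a second layer lets temperature-1 systems compute: a path reads a bit by trying two routes, one of which was blocked earlier. In this setting, Furcy, Micka and Summers \cite{FMS} built $N\times N$ squares with $O(\log N/\log\log N)$ tile types, which is optimal for almost all $N$ \cite{RW}. The problem is harder for a \emph{thin} rectangle, where $k<\frac{\log N}{\log\log N-\log\log\log N}$, because all information has to pass through a small cross-section. At temperature 2 in 2D, Aggarwal et al.\ \cite{AGKS} proved bounds of $\Omega(N^{1/k}/k)$ and $O(N^{1/k}+k)$.

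Let $[n]=\{0,\ldots,n-1\}$ and let $B_{k,N}=[N]\times[k]\times\{0,1\}$. A \emph{3D $k\times N$ rectangle} is any set $R^3_{k,N}$ with $[N]\times[k]\times\{0\}\subseteq R^3_{k,N}\subseteq B_{k,N}$. Our starting point is the following bound. Here and throughout, hidden constants are absolute.

\begin{theorem*}[Furcy, Summers and Withers \cite{FSW}]
Every 3D $k\times N$ rectangle satisfies $K^1_{USA}(R^3_{k,N})=\Omega(N^{1/k})$.
\end{theorem*}

The same paper gives an upper bound of $O(N^{1/\lfloor k/2\rfloor}+\log N)$, and its conference version \cite{FSW27} lowers the exponent to $1/(k-1)$. For $k=2$, Furcy, Summers and Vadnais \cite{FSV} showed that the directed tile complexity is $\Theta(N)$, so the exponent $1/k$ is not attainable there. It is asked in \cite{FSW} whether either complexity is $O(N^{1/k}+k)$, and what the tight bounds are. Table~\ref{tbl:results} summarizes our answers.

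\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
 & Earlier work & This paper\\ \hline
Directed, lower bound & $\Omega(N^{1/k})$ & \\ \hline
Directed, upper bound ($k\ge3$) & exponent $\frac1{k-1}$ & $O\left(N^{1/k}+\frac{\log N}{\log\log N}\right)$\\ \hline
Undirected, lower bound & $\Omega(N^{1/(2k)}/k)$ & $\Omega(N^{1/k}/k)$\\ \hline
Undirected, upper bound & as for directed & $O(N^{1/k}/k^\varepsilon)$ for infinitely many $k$\\ \hline
\end{tabular}
\caption{\label{tbl:results}Bounds for $k\times N$ rectangles at temperature 1 in just-barely 3D. In the last entry, $N$ depends on $k$.}
\end{table}

The lower bound of \cite{FSW} uses directedness to ignore the glues that travel back toward the seed. Without directedness, the usual count of window movies \cite{AGKS,WML} only gives the exponent $1/(2k)$. Our lower bound recovers the exponent $1/k$.

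\begin{theorem}\label{thm:lower}
Every 3D $k\times N$ rectangle satisfies $K^1_{SA}(R^3_{k,N})=\Omega(N^{1/k}/k)$.
\end{theorem}

Our main result is an upper bound for all heights at once. It even fills both layers completely.

\begin{theorem}\label{thm:upper}
For all $3\le k\le N$, $K^1_{USA}(B_{k,N})=O\left(N^{1/k}+\frac{\log N}{\log\log N}\right)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $3\le k\le N$.
\begin{enumerate}
\item $K^1_{USA}(B_{k,N})=O(N^{1/k}+k)$. If the rectangle is thin, then $K^1_{USA}(B_{k,N})=\Theta(N^{1/k})$.
\item For all $N$ in a set of density 1 and all such $k$, $K^1_{USA}(B_{k,N})=\Theta\left(N^{1/k}+\frac{\log N}{\log\log N}\right)$.
\item For each fixed $k$, $K^1_{SA}(B_{k,N})$ has order $N^{1/k}$ as $N\to\infty$.
\end{enumerate}
\end{corollary}

The construction simulates a queue of $k-1$ digits. Each digit is stored as the length of a block of columns, and this length supplies the last factor of $N^{1/k}$. We take from \cite{FSW} the device of carrying a digit in a repeating tile until an earlier path stops it. Storing a number as the position of a notch appears in \cite{FMS}. The main difficulty is that a typical column is crossed by $2k-1$ paths, which leaves one location in which to arrange all of the blocking.

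One might expect the divisor $k$ in Theorem~\ref{thm:lower} to be removable. It is not.

\begin{theorem}\label{thm:sep}
There are a constant $\varepsilon>0$ and a sequence of thin rectangles, with $k\to\infty$, along which $K^1_{SA}(B_{k,N})=O(N^{1/k}/k^{\varepsilon})$.
\end{theorem}

So the lower bound of \cite{FSW} is false without directedness. (A remark in \cite{FSW} attributes an undirected $\Omega(N^{1/k})$ bound to \cite{FSWe}, but that bound is proved for 2D rectangles.) Bryans et al.\ \cite{BCDKS} showed that nondeterminism saves tile types for specially designed shapes. Here it does so for a box, by storing information in the \emph{order} in which paths cross a column.

\section{Formal definition of the model}

A \emph{tile type} is a unit cube with a glue on each side. At temperature 1 we may take each glue to be null or a label of strength 1. A \emph{configuration} is a partial map from $\mathbb Z^3$ to a finite set $T$ of tile types. We call the points of $\mathbb Z^3$ \emph{cells}. Adjacent tiles \emph{bind} if their abutting sides have the same non-null glue.

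In a system $(T,\sigma,1)$, the seed $\sigma$ is a single tile. A tile may \emph{attach} at an empty cell if it binds to a tile already present. The \emph{producible} assemblies are those obtained from $\sigma$ by a finite or infinite sequence of attachments. Such an assembly is \emph{terminal} if nothing can attach to it. A shape \emph{self-assembles} if it is the domain of every terminal assembly, and the system is \emph{directed} if there is only one terminal assembly.

East, north and up are the directions of increasing $x$, $y$ and $z$. A \emph{column} fixes $x$, a \emph{row} fixes $y$, and a \emph{lane} fixes $(y,z)$. Logarithms are base 2.

All tile sets that we construct are \emph{oriented}. This means that each non-seed type $t$ has one \emph{input} side, labeled $t$, and that every other non-null glue is an \emph{output}, labeled with a type whose input faces the opposite way. Two outputs never bind. By induction, no input is ever exposed, so tiles attach only by their inputs.

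A \emph{blueprint} is a finite assembly of an oriented tile set, together with a spanning tree rooted at the seed, such that each input is bound to the tile's parent and each output faces a child or an ancestor.

\begin{observation}\label{obs}
A blueprint is the unique terminal assembly of its system.
\end{observation}
\begin{proof}
Consider a subassembly that is closed under taking ancestors. Any output facing an empty cell faces a child and names that child's type. So the possible attachments are exactly the missing children. The claim follows by induction.
\end{proof}

To \emph{hard-code} a tree of cells is to give each of its cells a type of its own.

\section{The lower bound}

The idea is to resolve the nondeterminism beyond a cut by a rule that does not depend on where the cut is. We let growth pass through the cut only when it can use up two of the $2k$ cells next to the cut. This happens at most $k$ times.

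\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose $R^3_{k,N}$ self-assembles in $(T,\sigma,1)$. By reflection, assume that at least $\lfloor N/2\rfloor$ columns lie east of the seed. Let $\Phi=\mathbb Z^+\times[k]\times\{0,1\}$, and call its $2k$ cells with $x=1$ the \emph{gate}. An \emph{entry} is a pair $e=(p,t)$ of a gate cell and a tile type.

Let $\varphi$ be a configuration in $\Phi$. An \emph{$e$-path for $\varphi$} is a simple path of tiles in $\Phi\setminus\operatorname{dom}\varphi$ that starts with $t$ at $p$ and in which consecutive tiles bind. It is an \emph{arch} if it contains a second gate cell. Whenever $e$ has an arch for $\varphi$, fix a configuration $\varphi+e$ as follows: add one such arch to $\varphi$, and then keep attaching tiles in $\Phi$ to tiles in $\Phi$ until this is no longer possible. These choices are made once and for all.

Now let $1\le d\le\lfloor N/2\rfloor$, and translate the system so that the last column of the rectangle is $x=d$. Call the region $x\le0$ the \emph{near side}. An entry $(p,t)$ is \emph{available} if $p$ is empty and a tile of type $t$ at $p$ would bind to a tile on its west. Start from the seed, let $\varphi$ denote the part of the current assembly in $\Phi$, and repeat the following steps.
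\begin{enumerate}
\item Attach tiles on the near side for as long as possible.
\item If some available entry $e$ has an arch for $\varphi$, record $e$ and grow $\varphi$ to $\varphi+e$. Otherwise stop.
\end{enumerate}
All of this growth is producible, so it stays in the rectangle. Each recorded entry fills at least two gate cells, so at most $k$ entries are recorded. Let $\alpha$ be the resulting assembly and $\varphi$ its part in $\Phi$.

Continue from $\alpha$ to a terminal assembly. We claim that each new tile $u$ is the end of an $e$-path for $\varphi$ that consists of tiles placed so far, where $e$ is available in $\alpha$. Let $u'$ be a tile to which $u$ attaches.
\begin{itemize}
\item Suppose $u'$ is in $\alpha$. Then $u$ is in $\Phi$ by step 1, and $u'$ is not in $\varphi$ by the maximality of $\varphi$. So $u$ is an available entry.
\item Suppose $u'$ is new. By induction it ends such a path. If $u$ were on the near side, then $u'$ would be at a gate cell whose west neighbor is empty in $\alpha$. That cell is not the first cell of the path, so the path would be an arch, contrary to the stopping rule. Hence $u$ is in $\Phi$ and extends the path.
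\end{itemize}

If $\varphi$ reaches column $d$, let the \emph{signature} of $d$ be the list of recorded entries. Otherwise, by the claim, some available entry $e$ has an $e$-path that reaches column $d$. In that case append $e$ to the list and mark it. The gate is then not full, so the list still has at most $k$ entries.

The signature determines $\varphi$, and it also determines $d$. If no entry is marked, $d$ is the last column of $\varphi$. If $e$ is marked, $d$ is the last column reached by any $e$-path for $\varphi$, since each of these paths can grow from $\alpha$. Therefore
\[
\lfloor N/2\rfloor\le 2\sum_{i=1}^k(2k|T|)^i\le4(2k|T|)^k,
\]
and $|T|=\Omega(N^{1/k}/k)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Our construction has two versions. The \emph{tight} version wastes no row. The \emph{wide} version uses one extra row and has a smaller additive term.

\begin{lemma}\label{lem:main}
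There is a constant $C$ such that the following hold whenever $N\ge Cm^3$.
\begin{itemize}
\item (Tight.) If $m\ge3$, then $B_{m,N}$ has a blueprint with $O(N^{1/m}+m^2)$ tile types.
\item (Wide.) If $m\ge4$, then $B_{m+1,N}$ has a blueprint with $O(N^{1/m}+m)$ tile types.
\end{itemize}
In both, the seed is in the first column, and some tile in the last column has a type that occurs nowhere else.
\end{lemma}

The rows are $0,\ldots,m-1$, together with row $-1$ in the wide version. Put
\[
n=m-1,\qquad M=\max\{\lceil N^{1/m}\rceil,m\},\qquad \ell(a)=20+7(a+\lambda),
\]
where $\lambda=2m$ in the tight version and $\lambda=3$ in the wide version. A \emph{symbol} is an element $a\in[2M]$. It will be stored as a block of length $\ell(a)$.

\subsection{The queue machine}

A \emph{queue machine} has a finite set of states, a queue of $n$ symbols and a transition function $\delta$. Its initial queue is $a_0,\ldots,a_{n-1}$. In step $t=0,1,\ldots$ it removes $a_t$, and moves from state $q_t$ to state $q_{t+1}$ while appending $a_{t+n}$, where $(q_{t+1},a_{t+n})=\delta(q_t,a_t)$.

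\begin{lemma}\label{lem:queue}
There is a constant $C_1$ with the following property. If $C_1m^3\le L\le M^m$, then some six-state queue machine starts with the queue $(0,\ldots,0,1)$, halts with the same queue after some number $J$ of steps, and satisfies
\[
L-\ell(2M)<\sum_{t=0}^{J-1}\ell(a_t)\le L.
\]
\end{lemma}

The machine loads a suitable value into a base-$M$ counter and counts until overflow. The proof is in Section~\ref{app:queue}.

\subsection{The layout}

Take such a machine, and set $a_b=0$ for every integer $b$ for which $a_b$ is not yet defined. Choose integers $x_b$ with $x_{b+1}-x_b=\ell(a_b)$. We first cover the infinite strip by one two-way infinite path, the \emph{trunk}, and short dead-end branches, the \emph{twigs}. A fixed group of gadgets, \emph{boundary} $b$, is placed relative to $x_b$. \emph{Block} $b$ is the space between boundaries $b$ and $b+1$.

The trunk is divided into \emph{rounds}. Round $t$ consists of a \emph{forward strand}, running east from boundary $t$ to boundary $t+m$, and then a \emph{backward strand}, running west to boundary $t+1$. Round $t$ will measure block $t$ and set the length of block $t+n$. In block $b$, the strands of round $b-m+1+r$ are said to have \emph{rank} $r$. The block is crossed by forward strands of ranks $0,\ldots,m-1$ and backward strands of ranks $0,\ldots,m-2$. They run straight, in the following lanes.

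\begin{center}
\begin{tabular}{|c|cc|cc|c|c|}\hline
 & \multicolumn{2}{c|}{rank $r\le m-3$} & \multicolumn{2}{c|}{rank $m-2$} & rank $m-1$ & \\
 & forward & backward & forward & backward & forward & spare lane\\ \hline
$m\ge4$ & $(r,0)$ & $(r,1)$ & $(m-1,1)$ & $(m-2,0)$ & $(m-1,0)$ & $(m-2,1)$\\
$m=3$ & $(0,0)$ & $(0,1)$ & $(1,1)$ & $(1,0)$ & $(2,1)$ & $(2,0)$\\ \hline
\end{tabular}
\end{center}

Figure~\ref{fig:gadgets} specifies the gadgets of boundary $b$. Columns are numbered relative to $x_b$, and $c=7m-24$. For $m\ge4$, the boundary consists of \gd{Turn} (tight or wide), $\gd{Stop}_j$ for $0\le j\le m-5$, $\gd{Drop}_j$ for $1\le j\le m-4$, \gd{Relay} and \gd{Start}. From west to east they are
\[
\gd{Turn},\ \gd{Stop}_0,\ \gd{Drop}_1,\ \gd{Stop}_1,\ \ldots,\ \gd{Drop}_{m-4},\ \gd{Relay},\ \gd{Start}.
\]
For $m=3$, the boundary consists of \gd{Short} and \gd{Start}.

\begin{figure}[p]
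\centering\ttfamily
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|ccccccc}
\multicolumn{8}{c}{Turn \textrm{(tight)}}\\
 & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$\\ \hline
$1$ & Fe & Fe & \bp{F}e & ee & eE & FF & ff\\
$0$ & Ee & EE & FE & FE & FE & FF & fF
\end{tabular}
\qquad
\begin{tabular}{r|ccccc}
\multicolumn{6}{c}{Turn \textrm{(wide)}}\\
 & $-1$ & $0$ & $1$ & $2$ & $3$\\ \hline
$1$ & Ff & \bp{F}f & ef & ef & ff\\
$0$ & Ee & Fe & ee & eE & fF\\
$-1$ & EE & FE & FE & FE & FF
\end{tabular}

\bigskip\bigskip
\begin{tabular}{r|cccc}
\multicolumn{5}{c}{Drop$_j$}\\
$7j+{}$ & $0$ & $1$ & $2$ & $3$\\ \hline
$j+1$ & \bp{F}f & Ef & Ef & ff\\
$j$ & FF & EF & EF & fF\\
$j-1$ & Ee & Ee & Ee & Ee
\end{tabular}
\qquad\qquad
\begin{tabular}{r|ccc}
\multicolumn{4}{c}{Stop$_j$}\\
$7j+{}$ & $4$ & $5$ & $6$\\ \hline
$j+1$ & fF & fF & FF\\
$j$ & fF & f\bp{f} & Ff
\end{tabular}

\bigskip\bigskip
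\begin{tabular}{r|cccccccccc}
\multicolumn{11}{c}{Relay}\\
$c+{}$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\ \hline
$m-1$ & G\bp{F} & GE & GE & GF & GF & \bp{G}F & FF & FF & GF & GG\\
$m-2$ & fF & fE & fE & fF & ff & Gf & Gf & Gf & GF & GG\\
$m-3$ & FF & FE & FE & FF & eE & eE & EE & ff & fF & fF\\
$m-4$ & eE & eE & eE & eE & eE & e\bp{e} & Ee & Ee & Ee & Ee
\end{tabular}

\bigskip\bigskip
\begin{tabular}{r|cccccccccc}
\multicolumn{11}{c}{Short}\\
$c+{}$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\ \hline
$2$ & fG & fG & fG & fG & fG & fG & f\bp{G} & ff & ff & GG\\
$1$ & fF & EF & EF & E\bp{F} & EE & eE & FG & FG & fG & GG\\
$0$ & Ee & Ee & ee & eF & eF & eF & FF & FF & fF & fF
\end{tabular}

\bigskip\bigskip
\begin{tabular}{r|cccccccccc|cc}
\multicolumn{13}{c}{Start}\\
$c+{}$ & $10$ & $11$ & $12$ & $13$ & $14$ & $15$ & $16$ & $17$ & $18$ & $19$ & $20$ & $21$\\ \hline
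$m-1$ & GG & GG & GG & Gg & Gg & GG & HG & HG & HG & HG & HG & HH\\
$m-2$ & fF & fF & FF & Hg & Hg & Hg & Hg & Fg & Fg & \bp{g}g & gG & gG\\
$m-3$ & fF & f\bp{f} & Ff & Ff & Ff & Ff & Ff & Ff & Ff & Ff & Ff & Ff
\end{tabular}
\rmfamily
\caption{\label{fig:gadgets}The gadgets, with $x$ across the top and $y$ down the side. Each entry names the strand at $z=0$ and then the strand at $z=1$, so each column of a table is a picture of a cross-section. Branch points are underlined. The last two columns of \gd{Start} are used only when $m=3$.}
\end{figure}

In the figure, \gd{E}, \gd{F}, \gd{G}, \gd{H} are the forward strands of consecutive rounds, and \gd{e}, \gd{f}, \gd{g} are the corresponding backward strands. Their order along the trunk is
\[
\gd{E}<\gd{e}<\gd{F}<\gd{f}<\gd{G}<\gd{g}<\gd{H}.
\]
In $\gd{Drop}_j$, $\gd{Stop}_j$ and \gd{Turn} (where $j=0$), \gd{F} belongs to round $b-m+1+j$. In the other gadgets it belongs to round $b-2$. In particular, \gd{F} and \gd{f} of the gadget preceding \gd{Relay} continue as \gd{E} and \gd{e} of \gd{Relay}.

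A strand enters a column in the lane in which it left the previous one, and visits all cells of the column that bear its letter. This determines its route. The strand \gd{E} turns into \gd{e} in column 1 of the tight \gd{Turn}, column 2 of the wide \gd{Turn}, or column $c+5$ of \gd{Short}. The strand \gd{g} turns into \gd{H} in column $c+13$. In each row, the gadgets of a boundary cover an interval of at most 27 columns, so different boundaries are disjoint.

\paragraph{Detours.}
The tight \gd{Turn} leaves no room for \gd{f} west of column 3. We make room by shifting backward strands toward the spare lane. In the tight version, for $0\le j\le m-4$, reroute the strand \gd{f} of $\gd{Drop}_j$ (of \gd{Turn}, if $j=0$) as follows. From $(7j+3,j+1,1)$ it steps north, runs west in lane $(j+2,1)$ to column $-4-j$, and steps south into its usual lane.

Detour $m-4$ lies in the spare lane, in columns $-m,\ldots,c-1$. For $j<m-4$, detour $j+1$ vacates columns $-4-j,\ldots,7j+9$ of lane $(j+2,1)$, and detour $j$ uses all but the last six of these cells. Those six form a twig growing west from $(7j+10,j+2,1)$. Since $\lambda=2m$, no detour reaches the previous boundary.

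\paragraph{The remaining cells.}
Only row $-1$ and the spare lane still have uncovered cells.
\begin{itemize}
\item In the wide version, each column $x$ outside \gd{Turn} gets a twig from $(x,0,0)$ that goes south and then up.
\item If $m=3$, each cell of the spare lane in a block is a twig of the cell above it.
\item If $m\ge4$, there are $\ell(a_b)-20$ columns between \gd{Start} and the next \gd{Relay}. Divide them into \emph{bars} of seven columns. In each bar, the first spare cell is a twig of the forward strand of rank $m-2$, which lies to its north. The other six form a twig of the backward strand of rank $m-2$, which goes up in the last column of the bar and then five steps west. In the tight version, omit each of these twigs whose first cell lies on the detour. This leaves at most five cells uncovered, just west of the detour. They form a twig growing west from $(-m,m-2,1)$.
\end{itemize}
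Each twig belongs to the round from which it grows. Every cell of the strip now belongs to exactly one round. The figure and the rules above show the following.

\begin{observation}\label{obs:adj}
The rounds of two consecutive cells in a lane differ by at most 3.
\end{observation}

\subsection{Finding the boundaries}

Most strands cannot afford to remember how far they have traveled. Instead they \emph{cruise}: they repeat a straight pattern and keep trying a side route, called a \emph{probe}.
\begin{itemize}
\item Forward strands of positive rank probe one step south, in every column.
\item Backward strands probe one step into the other layer, in every column.
\item Rank $m-2$ is an exception when $m\ge4$. Its forward strand probes two steps south, in the first column of each bar and of \gd{Relay}. Its backward strand probes up, five steps west and one step north, in the last column of each bar and of \gd{Start}. Both patterns have period 7.
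\end{itemize}
A strand cruises from the point where it has left the gadgets and detours of one boundary until its \emph{branch point} in the next, which is underlined in Figure~\ref{fig:gadgets}. The forward strand of rank 0 does not cruise. Call a step \emph{blocked} if it leads to a trunk cell that is an ancestor of the current cell and lies at most three rounds back.

\begin{lemma}\label{lem:probe}
At a branch point, the step straight ahead is blocked and the probe follows the trunk. Every other probe is blocked, either at once or after tracing exactly one of the twigs in a bar.
\end{lemma}
\begin{proof}
The first statement is read from the figure. The cell straight ahead of the branch point belongs to the following earlier strand.
\begin{center}
\begin{tabular}{l|c|c|c|ccc|cc|cc}
 & \gd{Turn} & \gd{Drop} & \gd{Stop} & \multicolumn{3}{c|}{\gd{Relay}} & \multicolumn{2}{c|}{\gd{Short}} & \multicolumn{2}{c}{\gd{Start}}\\ \hline
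strand & \gd{F} & \gd{F} & \gd{f} & \gd{e} & \gd{F} & \gd{G} & \gd{F} & \gd{G} & \gd{f} & \gd{g}\\
blocked by & \gd{e} & \gd{E} & \gd{F} & \gd{E} & \gd{E} & \gd{F} & \gd{E} & \gd{f} & \gd{F} & \gd{F}
\end{tabular}
\end{center}
For the second statement we consider each kind of strand.

\emph{Backward, rank $r\le m-3$.} Until the branch point, the cell below it belongs to the forward strand of its own round.

\emph{Forward, rank $1\le r\le m-3$.} It probes lane $(r-1,0)$, which holds the forward strand of rank $r-1$ throughout the block. If $r=1$, this remains true until the branch point. If $r\ge2$, the lane next passes through the top row of $\gd{Drop}_{r-2}$ (or \gd{Turn}) and of $\gd{Stop}_{r-2}$. All these cells are trunk cells of the preceding two rounds, and detours do not affect layer 0. The next column contains the branch point.

\emph{Forward, rank $m-1$.} If $m\ge4$, it probes the lane of the backward strand of rank $m-2$, which stays in that lane through column $c+4$. If $m=3$, it probes lane $(1,1)$, which holds \gd{F} through column $c+3$ and \gd{E} in columns $c+4$ and $c+5$.

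\emph{Rank $m-2$, with $m=3$.} The forward strand probes lane $(0,1)$, which holds the backward strand of rank 0 through column $c+2$. The backward strand probes lane $(1,1)$, which holds its own forward strand as far west as column $c+20$.

\emph{Rank $m-2$, with $m\ge4$.} If the first cell of the probe lies on the detour, then the probe is blocked by the preceding round. Otherwise it traces its twig, which misses the detour because the detour extends to the east end of the last bar. The last step of the probe then leads into lane $(m-3,1)$ for the forward strand, and into lane $(m-1,1)$ for the backward strand. These cells belong, respectively, to the backward strand of rank $m-3$ and the forward strand of rank $m-2$. Each is earlier than the strand that probes it.
\end{proof}

One more test is needed, because a forward strand of rank at most $m-3$ must distinguish \gd{Drop} from \gd{Turn}. In the cell just south of its branch point, it tries two steps. One goes up and begins the route through \gd{Drop}. The other goes east (tight) or south (wide) and begins the route through \gd{Turn}. In \gd{Drop}, the second step is blocked by \gd{E}. In \gd{Turn}, the first is blocked by \gd{E} or \gd{e}.

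\subsection{The tile types}

We now assign types to rounds $0,\ldots,J-1$. Within a boundary, the part of a strand that is not cruising is its \emph{script}. A script has $O(1)$ cells, or $O(m)$ if it contains a detour. A type records its input side, its position in a script, cruising pattern or probe, and the following data.

\begin{enumerate}
\item While it has rank $m-1$, the forward strand of round $t$ records $q_t$ and the number of columns traveled. At its branch point, this number differs from $\ell(a_t)$ by a constant. So the probe can name a type that records $\delta(q_t,a_t)$. No probe is made from a count that corresponds to no symbol. This takes $O(M)$ types.
\item The strand then records $(q_{t+1},a_{t+n})$, and whether its rank is $m-2$, $m-3$ or smaller. Together with the test above, this determines each script. In particular, after \gd{Drop} or \gd{Turn}, a strand that arrived with rank $m-3$ continues as \gd{E} in \gd{Relay}. Any other continues through \gd{Stop} and then as \gd{E} in the next \gd{Drop}. Up to translation these scripts do not depend on $j$, so this takes $O(M)$ types.
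\item After the script in which it is \gd{F} in \gd{Turn} or \gd{Short}, the strand has rank 0. It replaces $a_{t+n}$ by the number of columns remaining before the next \gd{Turn} or \gd{Short}, which is $\ell(a_{t+n})$ minus a constant. It counts this number down to zero and then follows the script of \gd{E}. This takes $O(M)$ types.
\item The backward strand records $q_{t+1}$ and its rank, which increases by one at each boundary. It passes $q_{t+1}$ to the next round. This takes $O(m^2)$ types in the tight version and $O(m)$ in the wide version.
\end{enumerate}

The twigs that are not probes carry no data and need $O(1)$ types. The data above determine where they start. When $m=3$, the cruising strand of rank 2 always has an output for the twig below it, and inside \gd{Short} this output is blocked by \gd{f}. By Lemma~\ref{lem:probe} and the test following it, every output in these rounds faces a child or is blocked. The total number of types is $O(M+m\lambda)$.

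\subsection{The two ends}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Keep rounds $-3,\ldots,J+2$ and discard all others. Hard-code rounds $-3,-2,-1$ and $J,J+1,J+2$, and let the first cell of round $-3$ be the seed. Round $-1$ starts round 0 in state $q_0$. A backward strand that carries the halting state starts round $J$. The six hard-coded rounds only cross blocks with symbols 0 and 1, so they have $O(m\lambda)$ cells.

The seed is in the westernmost column of the kept rounds. These rounds span
\[
W+\sum_{t=0}^{J-1}\ell(a_t)
\]
columns, where $0\le W=O(m^2)$ depends only on $m$ and the version. Choose the machine by Lemma~\ref{lem:queue} with $L=N-W-1$, which is allowed if $C$ is large enough. Then the kept rounds span $N-r$ columns, for some $1\le r\le\ell(2M)$. Our box consists of these columns and the next $r$ columns to the east.

It remains to fill the cells of the box that belong to discarded rounds. Consider a maximal run, within one lane of the box, of cells from rounds before $-3$. By Observation~\ref{obs:adj}, its east neighbor is in a hard-coded round. Likewise, a maximal run of cells from rounds after $J+2$ has a hard-coded west neighbor. Every run has length at most some $D=O(m\lambda+M)$, since only short blocks and the last $r$ columns are involved.

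Create two chains of $D$ types, one growing west and one growing east, in which type $i$ has a single output naming type $i-1$ and type 1 has no output. Fill each run of length $i$ by giving its hard-coded neighbor an output that names type $i$. Finally, hard-code one of the runs that end in the last column.

Every blocked step leads at most three rounds back, and hence to a kept ancestor. So we have a blueprint for the box with $O(M+m\lambda)$ types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $N$ is large. By Observation~\ref{obs}, it suffices to give a blueprint. Let $h(N)=\lceil2\log N/\log\log N\rceil+5$.

If $k\le\sqrt{\log N}$, use the tight version with $m=k$. Here $k^2=O(2^k)=O(N^{1/k})$.

If $\sqrt{\log N}<k<4h(N)$, use the wide version with $m=k-1$. Here $k=O(\log N/\log\log N)$ and
\[
N^{1/(k-1)}=N^{1/k}\,2^{\log N/(k(k-1))}\le4N^{1/k}.
\]

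If $k\ge4h(N)$, stack copies of a box of height $h(N)$. Section~\ref{app:tall} does this with $O(\log N/\log\log N)$ types.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A thin rectangle has $N^{1/k}>\log N/\log\log N$, and any other has $k=\Omega(\log N/\log\log N)$. With the lower bound of \cite{FSW}, this gives part 1. For part 2 we add the counting argument of \cite{RW}. Up to renaming and translation there are $2^{O(s\log s)}$ systems with at most $s$ types, and each assembles rectangles of at most one length. So, for a small constant $\gamma>0$, only $o(X)$ lengths $N\le X$ are obtained with at most $\gamma\log X/\log\log X$ types. Part 3 follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\section{The undirected upper bound}

In this section we prove Theorem~\ref{thm:sep}. We send paths along $g$ rows in an order of our choosing, which multiplies the number of possible messages by $g!$. The receiver must recover that order, although a path can never verify that another has already arrived. To get around this, each path carries a tag and guesses the tags of the others. Its guesses about earlier paths are forced to be right. It reports its guesses to the sender, who chooses the later tags so that all its other guesses are wrong.

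Let $g$ be a large power of 2, and put $\beta=g^3$ and $\Gamma=g(\beta+1)$. Call a quantity \emph{small} if it is $g^{O(1)}$. We will fix a small multiple $\rho$ of $\Gamma$, and set $k=(\rho-1)\Gamma+\rho$.

\subsection{Rooms, flow charts and registers}

A \emph{room} of \emph{level} $o\in[\rho]$ is a box with $\rho$ columns, two layers, and rows $o\Gamma,\ldots,o\Gamma+\rho-1$. Place rooms side by side, with levels
\[
0,1,\ldots,\rho-1,\rho-2,\ldots,1,0,1,\ldots.
\]
This pattern has a period of $P=(2\rho-2)\rho$ columns. Join each room to the next room of the same level by a \emph{cable} of $\Gamma$ rows. The cable uses their bottom $\Gamma$ rows if the rooms in between are higher, and their top $\Gamma$ rows if those rooms are lower. Continued in both directions, the rooms and cables partition the strip of height $k$.

Apart from side branches, our tile set grows a single path, whose growing end we call the \emph{token}. Most types on this path are \emph{located}: they record their input side, their cell (with $x$ taken modulo $P$), and a \emph{memory} of $O(g^2\log g)$ bits. There are $2^{O(g^2\log g)}=o(2^\beta)$ located types.

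The token follows a \emph{flow chart}. This is a directed graph of maximum degree 4, drawn with its vertices as cells and its edges as internally disjoint paths, called \emph{wires}. At a vertex, the token may update its memory arbitrarily and use it to select an outgoing wire. Larger degrees are simulated by binary trees. Our programs execute each instruction at most once, so the token never revisits a cell.

A \emph{register} consists of two vertices $p_0,p_1$ and works as in \cite{CFS}. It has one write instruction and one read instruction. Each instruction forks into two routes, one through $p_0$ and one through $p_1$, which then merge at a common vertex. To write the bit $b$, the token takes only the route through $p_{1-b}$. To read, it starts along both routes, and the branch through $p_b$ records the answer $b$.

If $b$ has been written, then only the branch with answer $b$ reaches the merging vertex. If nothing has been written, then either branch may get there first. That branch continues as the token, and the other cannot get past the merging vertex. So \emph{reading an unwritten register gives an arbitrary answer}. The losing branch does no harm, provided that we obey the following rule.
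\begin{equation}\tag{$*$}
\text{No register is written after it has been read.}
\end{equation}
Longer values are stored in lists of registers.

\subsection{Sending a message through a cable}

Label the rows of a cable by pairs $(i,u)$, with $0\le i\le\beta$ and $u\in[g]$. In \emph{trip} $(i,u)$, the token goes from the western room (the sender) to the eastern room (the receiver) in layer 0 of row $(i,u)$. It returns in layer 1 of row $((i+1)\bmod(\beta+1),u)$. Every trip is made once, in nondecreasing order of $i$. So the trips fill the cable, and each outward journey with $i\ge1$ runs underneath a lane that is already filled.

The trips with $i=0$ use located types. The first of them writes, in $g$ registers at the receiver's end of each row, an \emph{address} that identifies this row and the position of the receiver modulo $P$. Since $k$ and $P$ are small, $g$ bits suffice.

For each $1\le i\le\beta$, a \emph{message} specifies an ordering of $[g]$ and, for each $u\in[g]$, a number $c_u\in[g]$ and a string $r_u\in\{0,1\}^\beta$. The number of messages is therefore
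\[
Z=\left(g!\;g^g\;2^{\beta g}\right)^{\beta}.
\]
Fix $i\ge1$. The trips $(i,u)$ are made in the specified order, using a wire from the end of each trip to the start of each other one. For all $u\ne v$ and $h\in[2g]$, the receiver has a list of registers $X(u,v,h)$ that holds an element of $[2g]$. Trip $(i,u)$ proceeds as follows.

\begin{enumerate}
\item The sender knows the guess $s_{vu}$ made by each earlier trip $(i,v)$. It removes these at most $g-1$ values from $[2g]$, and lets the \emph{tag} $h_u$ be the remaining element of index $c_u$ in increasing order. It writes $h_u$ in registers at its end of the row, next to registers that already hold $r_u$. It saves its memory in other registers.
\item The token becomes a \emph{courier}, whose types are shared among the rows and are not located. The courier reads $(h_u,r_u)$ into its type, one bit at a time. It cruises east, probing up in every column. The row ends in the three columns of \gd{Stop}, reflected so that the courier plays \gd{f} and the lane above it, laid by an earlier trip, plays \gd{F}. The courier then writes $(h_u,r_u)$ in the receiver's registers, forgetting each bit as it goes. It reads the address and becomes located again.
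\item The token reads $h_u$ back. For each $v\ne u$, it reads $X(v,u,h_u)$ and calls the answer its \emph{guess} $s_{uv}$. It then writes $h_u$ in $X(u,v,h)$ for every $h\ne s_{uv}$.
\item It records $h_u$ and its guesses in further registers of the receiver. It carries the guesses back to the sender, where it also reads the saved memory.
\end{enumerate}

\begin{lemma}\label{lem:protocol}
In every assembly sequence, rule $(*)$ is obeyed, and the recorded tags, guesses and strings determine the message.
\end{lemma}
\begin{proof}
Registers outside the lists $X$ are only read after they are written. Suppose that trip $(i,u)$ precedes trip $(i,v)$. Among the lists for this pair, trip $u$ reads only $X(v,u,h_u)$. It obtains an arbitrary $s_{uv}$ and writes $h_u$ in each $X(u,v,h)$ with $h\ne s_{uv}$. None of these lists has been read yet.

By step 1, $h_v\ne s_{uv}$. So trip $v$ reads a written list and obtains $s_{vu}=h_u$. It then writes $X(v,u,h)$ only for $h\ne h_u$, which avoids the one list that trip $u$ read. This proves $(*)$.

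We have also shown that $s_{uv}\ne h_v$ and $s_{vu}=h_u$. So the records reveal which of any two trips came first. The order, the guesses and the tag $h_u$ then determine $c_u$.
\end{proof}

\subsection{The counter}

Number the messages by $[Z]$ in mixed radix, with one digit for each ordering, each $c_u$ and each bit of each $r_u$. The $\rho$ levels will hold the digits of a base-$Z$ counter. A room runs the following program.

It decodes its incoming message, adds a carry bit, and stores the result in registers. It handles one value of $i$ at a time and the strings $r_u$ one bit at a time, so $O(g^2\log g)$ bits of memory suffice. It then sends the result through its outgoing cable. Finally, the token exits to the adjacent room on the east, and never returns.

Each ascent through levels $0,\ldots,\rho-1$ starts with carry 1 and passes the carry from room to room. The other rooms add 0. During the first ascent, a flag in memory tells each room to use the message 0 instead of reading one. In ascent number $Z^\rho$, the room of level $\rho-1$ overflows and sets another flag. From then on nothing is sent, and the token stops at the exit of the next room of level 0. The rooms span
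\[
N=Z^\rho P+\rho
\]
columns.

\paragraph{Drawing a room.}
The flow chart of a room is small, with a bound that does not depend on $\rho$. Continue the rows of each cable into the room, ending them on a staircase with steps $\Theta(\beta)$ columns long. The row nearest the top or bottom side of the room goes furthest. The incoming and outgoing cables use different halves of the room. Each row then has, at its end, a private vertical strip leading to the middle of the room.

In this strip, place the registers visited by the courier in a vertical chain with constant spacing, starting at a constant distance from the end of the row. Use the same drawing for all rows, up to reflection. Give every other vertex a strip of its own. Route the remaining edges by giving each edge end a private vertical track and each edge a private horizontal track in the middle of the room, with tracks a large constant distance apart.

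All vertices and wires lie in layer 0, except that at a crossing one wire takes a straight bridge of five cells in layer 1. Keep the bridges away from each other and from the vertices and staircases. Both lanes of a cable row are brought to layer 0 immediately at the end of the row, leaving no unused cell beneath them. The drawing fits in a room for some small $\rho$, which we now fix.

\paragraph{Filling a room.}
Call a cell of a room \emph{free} if it is not in the drawing. The free cells of layer 1 are connected, since only the two staircases (with their row ends) and isolated bridges have been removed. A free cell of layer 0 lies under a free cell, or else lies under a bridge and next to a free cell that does. So the free set is connected. Moreover, every cell of the drawing outside the cable rows and their ends has a free neighbor. This neighbor is above it or, at a bridge, beside it.

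When the token exits a room, it starts a hard-coded spanning tree of the free set. Toward each adjacent cell of the room's drawing, this tree has an output naming a \emph{plug}, which is a tile without outputs. The plugs fill whatever the token left unused. They may compete with the losing branch of a read instruction, but the cell is filled in either case. They cannot obstruct the token, which has left for good.

In the first ascent and the last descent, each room has an unused cable. For these rooms, which the flags identify, we add to the free set the rows of that cable, from their ends in the room to the end of the box. All the spanning trees together need a small number of types.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Side branches arise only from read instructions, from the probes of a courier, and from the filling trees. A courier's probes are blocked by the lane above it until it reaches \gd{Stop}, where its step straight ahead is blocked. By Lemma~\ref{lem:protocol} and the discussion above, the other branches never obstruct the token or leave the box. So in every terminal assembly the token has completed the computation, and all rooms and cables are full. Thus $B_{k,N}$ self-assembles.

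At each register, a courier spends $O(1)$ cells, and it needs $O(2^j)$ types there if it is holding $j$ bits. Summing these geometric series, couriers need $O(2^{\beta+\log(2g)}+2^g)$ types. Hence $|T|=O(g2^\beta)$.

On the other hand, $g!\ge(g/4)^g$ gives $\log Z\ge\beta g(\beta+2\log g-2)$. Also $k\le\rho(\Gamma+1)\le\rho\beta g(1+2/\beta)$. Therefore, for large $g$,
\[
\frac{\log N}{k}\ge(\beta+2\log g-2)\left(1-\frac2\beta\right)\ge\beta+2\log g-5.
\]
So $N^{1/k}\ge g^22^\beta/32$ and $|T|=O(N^{1/k}/g)$. Since $k$ is small, $g\ge k^\varepsilon$ for a constant $\varepsilon>0$. Finally, $\log N$ is small, so $\log\log N=O(\log g)<(\log N)/k$, and the rectangle is thin.
\end{proof}

\section{Future work}

The directed tile complexity of a thin two-layer box is now known up to an absolute constant. For $k\ge3$, its undirected tile complexity is known up to a factor of $O(k)$, and Theorem~\ref{thm:sep} shows that the ratio of the two can be a positive power of $k$. We have not determined the largest such power. Can the ratio be $\Omega(k)$? It would also be interesting to know whether the bound $\Theta(N)$ for $k=2$ survives without directedness.

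\appendix
\section{Upper bound appendix}

\subsection{Proof of Lemma~\ref{lem:queue}}\label{app:queue}

For $v\in[M]$, write $\langle v\rangle$ for the symbol $2v$ and $\langle v\rangle^*$ for the symbol $2v+1$. The star marks the end of a pass through the queue. The initial queue is $\langle0\rangle,\ldots,\langle0\rangle,\langle0\rangle^*$.

First consider a counter with states 0, 1 and \textsf{halt}, where the state $\kappa\in\{0,1\}$ is a carry.
\begin{itemize}
\item On $\langle v\rangle$, it appends $\langle(v+\kappa)\bmod M\rangle$ and enters state $\lfloor(v+\kappa)/M\rfloor$.
\item On $\langle v\rangle^*$ with $v+\kappa<M$, it appends $\langle v+\kappa\rangle^*$ and enters state 1.
\item On $\langle v\rangle^*$ with $v+\kappa=M$, it appends $\langle0\rangle^*$ and halts.
\end{itemize}
Started in state 1 on the initial queue, this counter reads each $n$-digit number once and halts with the initial queue. Call this the \emph{reference run}, and let the \emph{cost} of a step be $\ell(a)$, where $a$ is the symbol removed. The reference run costs at least $14\cdot nM^n(M-1)/2\ge M^m$.

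Three more states let us jump to any configuration of the reference run. The machine starts in state \textsf{add}.
\begin{itemize}
\item In state \textsf{add}, it replaces $\langle v\rangle$ by $\langle v+1\rangle$, and enters \textsf{skip} if $v=0$. It replaces $\langle0\rangle^*$ by $\langle1\rangle^*$ and enters \textsf{load}.
\item In state \textsf{skip}, it copies symbols, and returns to \textsf{add} after the starred one.
\end{itemize}
After $p$ passes the values in the queue are $p,p-1,\ldots,1,0,\ldots,0$. After $n$ passes the state is \textsf{load} and the queue is $\langle n\rangle,\ldots,\langle2\rangle,\langle1\rangle^*$. These symbols exist because $M>n$. They are distinct, so we can define $\delta(\textsf{load},\cdot)$ to replace them by any desired queue and, on the starred one, to enter any desired state.

These $n(n+1)$ steps have total cost $L_0=O(m^3)$, whichever configuration is loaded. As that configuration moves from the end of the reference run back to its start, the total cost rises from $L_0$ to at least $M^m$, in increments smaller than $\ell(2M)$. Take the largest total that is at most $L$. \qed

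\subsection{Tall boxes}\label{app:tall}

Let $N$ be large, $h=h(N)$ and $4h\le k\le N$. Then $k$ is large as well. Put $w=h(k-2)$, and write $k=qh+h'$ with $h\le h'<2h$. The wide version of Lemma~\ref{lem:main} gives blueprints for
\[
B_{w,k-2},\qquad B_{h,N-w-1},\qquad B_{h',N-w-1},
\]
which we take to have disjoint tile sets. Since $X^{1/(h(X)-1)}\le\sqrt{\log X}$, each uses $O(\log N/\log\log N)$ types. We combine them as follows.

\begin{enumerate}
\item Place the seed at $(w,h'-1,0)$. From it, hard-code both layers of rows $0,\ldots,h'-1$ of column $w$, and of columns $0,\ldots,w-1$ of row 0.
\item Place the first blueprint, with $x$ and $y$ exchanged, in columns $0,\ldots,w-1$ and rows $1,\ldots,k-2$. Its former seed lies in row 1 and gets an input from row 0.
\item Some tile in row $k-2$ has a type that occurs nowhere else. From it, hard-code both layers of columns $0,\ldots,w-1$ of row $k-1$.
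\item From there, start a path at $(w,k-1,0)$ that runs south with period $h$ until the seed blocks it. Each of its tiles also places a tile above itself. All these types record their row modulo $h$.
\item Fill columns $w+1,\ldots,N-1$ with the third blueprint at the bottom and $q$ copies of the second above it. Each former seed lies in column $w+1$ and gets an input from its west neighbor. By periodicity, the $q$ copies can share their types.
\end{enumerate}

The connecting pieces use $O(h+w)$ types. The only new output that does not face a child faces the seed, which is an ancestor of every tile. So this is a blueprint for $B_{k,N}$ with $O(\log N/\log\log N)$ types. \qed

\end{document}
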